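\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\ot{\otimes}
\def\ep{\varepsilon}
\def\Reg{\operatorname{Reg}}
\def\Tot{\operatorname{Tot}}
\def\id{\operatorname{id}}
\def\HH{\mathrm{H}}
\def\ZZ{\mathrm{Z}}
\def\MH{\mathcal{H}}
\def\bB{\mathbf{B}}
\def\bt{\mathbf{t}}
\def\bn{\mathbf{n}}
\def\bm{\mathbf{m}}
\def\ba{\mathbf{a}}

\title{Homogeneous cochains and the Kac sequence of an abelian matched pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kac sequence of Grunenfelder and Mastnak, which
connects the cohomology of a matched pair of cocommutative Hopf algebras with
Sweedler cohomology. When cochains are written as equivariant functions of
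cosets, the sequence follows from a single contracting homotopy. The maps are
then obtained explicitly in every degree. For non-trivial coefficients one term
of degree one in the original statement has to be corrected, and we determine
exactly when.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is the cohomology of a cocommutative Hopf algebra that
factors into two Hopf subalgebras.

If a group is the product of two subgroups with trivial intersection, its
cohomology should be governed by the two factors and by their actions on each
other. For finite groups G.I. Kac [Kac] expressed this by an exact sequence, in
which the contribution of the actions is a group of Hopf algebra extensions.
A. Masuoka established the sequence over arbitrary fields and found its analogue
for Lie algebras [Ma1,2]. A common setting for groups and Lie algebras is
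provided by Sweedler cohomology [Sw]. In that setting L. Grunenfelder and
M. Mastnak defined the cohomology $\MH^*(T,N,A)$ of an abelian matched pair
$(T,N)$, with coefficients in a commutative module algebra $A$ over
$H=N\bowtie T$. Their main theorem [GM, Theorem 5.1] is the long exact sequence
\begin{equation}\label{kac}
\begin{array}{l}
0\to \HH^1(H,A)\to \HH^1(T,A)\oplus \HH^1(N,A)\to \MH^1(T,N,A)\to \HH^2(H,A)\\[2pt]
\phantom{0}\to \HH^2(T,A)\oplus \HH^2(N,A)\to \MH^2(T,N,A)\to \HH^3(H,A)\to\cdots,
\end{array}
\end{equation}
together with the identification of $\MH^*(T,N,k)$ with Singer cohomology when
$T$ is finite dimensional.

The difficulty is to show that a certain double complex computes $\HH^*(H,A)$.
For groups one checks that it comes from a free resolution and applies the
comparison theorem [Ma1, GaM]. This does not carry over as it stands, because
Sweedler cochains form a group under convolution and are not given by an
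additive functor of modules. The proof in [GM] uses instead a distributive law
between two comonads, Barr's theorem on composite comonads [Ba], and a
cosimplicial Eilenberg--Zilber theorem, which is derived there from the
Dold--Kan correspondence and a study of injective bicomplexes. The analogous
result for small categories is proved in [MS] by acyclic models and the
Eilenberg--Zilber theorem.

We use none of these tools. Let $X$ and $Y$ be the coalgebras of cosets of $N$
and of $T$ in $H$. The double complex is the complex $K(X,Y)$ of equivariant
cochains with variables in $X$ and $Y$, and the Sweedler complex is the complex
$K(H)$ with variables in $H$. A one-line homotopy shows that the cohomology does
not change when we adjoin variables of a new kind, provided that such a variable
can be produced equivariantly from the old ones. An element of $H$ determines
two cosets, and two cosets determine an element of $H$. So all three maps
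$$K(H)\longrightarrow K(H,X)\longrightarrow K(H,X,Y)\longleftarrow K(X,Y)$$
induce isomorphisms in cohomology, and the sequence follows.

One correction to \eqref{kac} is necessary. For general $A$ the term
$\HH^1(T,A)\oplus\HH^1(N,A)$ must be replaced by an extension of it by a group
$Q$, the group of units of $A$ modulo products of $T$-invariant and
$N$-invariant units. All other terms stay as they are. The group $Q$ vanishes if
$T$ or $N$ acts trivially on $A$, and in particular for trivial coefficients.
Without the correction the statement is false (Example \ref{ex}).

The individual ideas have precedents. For groups, coset coordinates on the
double complex appear in the work of Baaj, Skandalis and Vaes [BSV] and of
Galindo and Morales [GaM], which is the closest to ours. Both papers add a
bottom term to the truncated complex, and this plays the role of our
correction. Explicit comparison maps for groups and for categories are given in
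[BSV] and [MS]. Our homotopy is the usual contraction of the \v Cech complex of
a map with a section, and the comparison of two complexes inside a larger one
goes back to Weil [We]. What we contribute is the observation that these
elementary devices suffice for arbitrary cocommutative Hopf algebras.

Section 1 describes the complexes, and Section 2 treats Singer pairs. The
sequence is proved in Section 3, where its maps are also computed. Section 4
concerns the correction.

We work over a field $k$. All coalgebras are cocommutative, except for the
commutative Hopf algebra $R$ of Section 2. We write $\Reg(D,A)$ for the abelian
group of convolution invertible linear maps from a coalgebra $D$ to a
commutative algebra $A$. \emph{This group is written additively}, as is the group
of units $U=\Reg(k,A)$. References to [GM] follow the numbering of the arXiv
version.

\section{Cohomology of an abelian matched pair}

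\subsection{Points of coalgebras}

The following standard dictionary lets us calculate as if Hopf algebras were
groups. For coalgebras $C$ and $D$, let $D(C)$ be the set of coalgebra maps
$C\to D$, called \emph{points} of $D$. The tensor product is the categorical
product of cocommutative coalgebras, so a point of $D\ot D'$ is a pair of
points. If $H$ is a Hopf algebra, then $H(C)$ is a group under convolution. It
acts on $D(C)$ for every $H$-module coalgebra $D$, and by group automorphisms on
$\Reg(C,A)$ for every commutative $H$-module algebra $A$. In both cases the
formula is $(hx)(c)=h(c_1)\cdot x(c_2)$.

For $\varphi\in\Reg(D,A)$ and $x\in D(C)$ put
$\varphi(x)=\varphi\circ x\in\Reg(C,A)$. Every map $D(C)\to\Reg(C,A)$ that is
natural in $C$ arises in this way from a unique $\varphi$, namely its value at
$\id_D$. Likewise, natural maps $D(C)\to D'(C)$ are the same as coalgebra maps
$D\to D'$. So maps may be defined, and identities checked, on points, and we
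drop $C$ from the notation. A map $\varphi$ is $H$-linear if and only if
$\varphi(hx)=h\varphi(x)$ for all points; for the \lq\lq if\rq\rq\ part use the
two projections of $C=H\ot D$. We put
$$F(D)=\{\varphi\in\Reg(D,A)\mid \varphi \text{ is $H$-linear}\}.$$

\subsection{Abelian matched pairs}

An abelian matched pair consists of cocommutative Hopf algebras $T$ and $N$, a
left action $t(n)$ making $N$ a $T$-module coalgebra, and a right action $t^n$
making $T$ an $N$-module coalgebra, such that on points
\begin{equation}\label{mp}
t(nm)=t(n)\,t^n(m),\qquad (ts)^n=t^{s(n)}s^n,\qquad t(1)=1,\qquad 1^n=1.
\end{equation}
The bismash product $H=N\bowtie T$ is the coalgebra $N\ot T$, made into a Hopf
algebra containing $N$ and $T$ by the rule $tn=t(n)\,t^n$ [Kas, IX.2]. Thus each
point of $H$ is uniquely a product $nt$. Taking inverses, it is also uniquely a
product $tn$. From now on we fix such a pair and a commutative left $H$-module
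algebra $A$.

Consider the $H$-module coalgebras $X=H\ot_Nk$ and $Y=H\ot_Tk$. The two
factorizations identify $X$ with $T$ and $Y$ with $N$ as coalgebras. They show
that the points of $X$ are the cosets $hN$, each with a unique representative in
$T$, and that the points of $Y$ are the cosets $hT$, each with a unique
representative in $N$.

\begin{Lemma}\label{cosets}
The map $h\mapsto(hN,hT)$ is an isomorphism of $H$-module coalgebras
$H\to X\ot Y$.
\end{Lemma}

\begin{proof}
It is equivariant, and it is injective on points since $N\cap T=1$. Given a pair
$(gN,g'T)$, write $g^{-1}g'=nt$. Then $gn$ is mapped to this pair.
\end{proof}

\subsection{Homogeneous cochains}

For $H$-module coalgebras $D_1,\dots,D_l$ define a complex $K(D_1,\dots,D_l)$ by
$$K(D_1,\dots,D_l)^m=\bigoplus_{\substack{p_1+\dots+p_l=m\\ p_i\ge0}}
F\bigl(D_1^{\ot(p_1+1)}\ot\dots\ot D_l^{\ot(p_l+1)}\bigr),$$
where $H$ acts diagonally. A cochain is a function of $l$ blocks of variables.
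The differential is $\sum_i(-1)^{p_1+\dots+p_{i-1}}d_i$, where $d_i$ acts on the
$i$-th block by
$$(d_i\varphi)(\dots;z_0,\dots,z_r;\dots)
=\sum_{j=0}^r(-1)^j\varphi(\dots;z_0,\dots,\widehat{z_j},\dots,z_r;\dots).$$
Permuting the blocks, with the usual rule of signs, gives an isomorphic complex.
We write $K_T$ and $K_N$ for the same construction over $T$ and over $N$.

\begin{Definition}
Let $\bB^{p,q}=F(X^{\ot(p+1)}\ot Y^{\ot(q+1)})$, so that $\Tot\bB=K(X,Y)$, and
let $\bB_0$ be the subcomplex where $p,q\ge1$. The cohomology of the matched
pair is
$$\MH^m(T,N,A)=\HH^{m+1}(\Tot\bB_0).$$
\end{Definition}

This is Definition 2.5 of [GM]. There $\bB$ is obtained by applying $F$ to the
double resolution of $k$ given by the comonads $H\ot_N-$ and $H\ot_T-$ on
$H$-modules. In Sweedler notation, $h\ot v\mapsto\overline{h_1}\ot h_2v$ is an
isomorphism $H\ot_NV\to X\ot V$, with inverse
$\overline h\ot v\mapsto h_1\ot S(h_2)v$. It turns the counit and
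comultiplication of the first comonad into $\ep\ot1$ and $\Delta\ot1$. The same
holds for the second comonad and $Y$. So the double resolution consists of the
$Y^{\ot(q+1)}\ot X^{\ot(p+1)}$, and its faces omit variables.

\subsection{The standard complex}

Extend the actions to tuples $\bt=(t_1,\dots,t_p)$ and $\bn=(n_1,\dots,n_q)$ by
\begin{equation}\label{tuples}
(\bt,s)^n=(\bt^{s(n)},s^n),\qquad t(n,\bm)=(t(n),t^n(\bm)).
\end{equation}
By \eqref{mp}, the product of the last $j$ entries of $\bt^n$ is
$(t_{p-j+1}\cdots t_p)^n$, and the product of the first $j$ entries of $t(\bn)$
is $t(n_1\cdots n_j)$.

\begin{Lemma}\label{standard}
There are isomorphisms $\bB^{p,q}\cong\Reg(T^{\ot p}\ot N^{\ot q},A)$,
$\varphi\mapsto f$, given by
$$f(\bt;\bn)=\varphi(x_0,\dots,x_p;y_0,\dots,y_q),\qquad
x_i=(t_{i+1}\cdots t_p)^{-1}N,\quad y_j=n_1\cdots n_jT.$$
They carry the differentials of the two blocks to
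\begin{align*}
d_Tf(t_1,\dots,t_{p+1};\bn)&=f(t_2,\dots,t_{p+1};\bn)
 +\sum_{i=1}^p(-1)^if(\dots,t_it_{i+1},\dots;\bn)\\
&\qquad+(-1)^{p+1}t_{p+1}^{-1}f(t_1,\dots,t_p;t_{p+1}(\bn)),\\
d_Nf(\bt;n_1,\dots,n_{q+1})&=n_1f(\bt^{n_1};n_2,\dots,n_{q+1})
 +\sum_{j=1}^q(-1)^jf(\bt;\dots,n_jn_{j+1},\dots)\\
&\qquad+(-1)^{q+1}f(\bt;n_1,\dots,n_q).
\end{align*}
\end{Lemma}

\begin{proof}
By Lemma \ref{cosets}, every tuple of cosets has a unique translate with
$(x_p,y_0)=(N,T)$. Such tuples correspond bijectively to the $(\bt;\bn)$. This
gives the isomorphism. Omitting a coset other than these two base points deletes
an outer entry or multiplies two adjacent entries. If the base point $N$ is
omitted, translate by $t_{p+1}$ and use $t\,nT=t(n)T$. If the base point $T$ is
omitted, translate by $n_1^{-1}$ and use $n^{-1}t^{-1}N=(t^n)^{-1}N$. This gives
the two twisted terms.
\end{proof}

Up to the numbering of the cofaces, this is the standard complex of
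[GM, Section 2.4] before normalization. For the pair $(k,H)$ the row $p=0$ is
Sweedler's complex of $H$, so $K(H)$ computes $\HH^*(H,A)$. Comparing the lemma
for $(T,N)$ with the lemma for $(T,k)$ and $(k,N)$, we see that restriction gives
isomorphisms of complexes
\begin{equation}\label{edges}
\begin{aligned}
\bB^{*,0}&\cong K_T(T),&\varphi&\mapsto\varphi(t_0N,\dots,t_pN;T),\\
\bB^{0,*}&\cong K_N(N),&\varphi&\mapsto\varphi(N;n_0T,\dots,n_qT).
\end{aligned}
\end{equation}
In degree zero all these groups are identified with $U$ by evaluation at the
base points.

\section{Comparison with Singer pairs}

In this section letters denote elements, and subscripts are Sweedler indices.
Let $R$ be a commutative Hopf algebra. Suppose that $R$ is a left $N$-module
algebra and that $N$ is a right $R$-comodule coalgebra, with
$\rho(n)=n_N\ot n_R$. Extend these structures to tensor powers by
\begin{align*}
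n\cdot(\ba\ot a)&=n_{1N}\cdot\ba\ot n_{1R}(n_2\cdot a),\\
\rho(n\ot\bm)&=n_{1N}\ot\bm_N\ot n_{1R}(n_2\cdot\bm_R).
\end{align*}
Then $(N,R)$ is an \emph{abelian Singer pair} if $\Delta\colon R\to R\ot R$ is
$N$-linear and the multiplication $N\ot N\to N$ is $R$-colinear.

Its standard double complex has terms $\Reg(N^{\ot q},R^{\ot p})$. In the
$N$-direction the cofaces of $\alpha$ are $n\ot\bm\mapsto n\cdot\alpha(\bm)$, the
composites with the multiplications of adjacent factors, and $\alpha\ot\ep$. In
the $R$-direction they are $1\ot\alpha$, the composites with $\Delta$ in the
successive factors, and $(\alpha\ot\id)\rho$. The Singer cohomology $\HH^m(N,R)$
is the $(m+1)$-st total cohomology of the part $p,q\ge1$. The edge $q=0$
computes the Doi cohomology $\HH^*(k,R)$; see [GM, Section 1].

The next result is a transposition, as in [Ma2] and [GM, Section 4]. We include
the verification.

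\begin{Proposition}\label{singer}
If $T$ is finite dimensional, then $(N,T^*)$ is an abelian Singer pair,
$\HH^*(T,k)\cong\HH^*(k,T^*)$ and $\MH^*(T,N,k)\cong\HH^*(N,T^*)$.
\end{Proposition}

\begin{proof}
Put $R=T^*$, and define the action and the coaction by
$\langle n\cdot a,t\rangle=\langle a,t^n\rangle$ and
$n_N\langle n_R,t\rangle=t(n)$. The two module coalgebra structures of the
matched pair transpose to a module algebra and a comodule coalgebra structure.
Since
$\langle n_{1R}(n_2\cdot a),s\rangle\,n_{1N}=\langle a,s_2^{n_2}\rangle\,s_1(n_1)$,
the two recursions above are the transposes of \eqref{tuples}. Hence
$$\langle n\cdot\ba,\bt\rangle=\langle\ba,\bt^n\rangle,\qquad
\bn_N\langle\bn_R,t\rangle=t(\bn).$$
The two Singer conditions are therefore the first two identities of \eqref{mp}.

The formula $f(\bt;\bn)=\langle\alpha(\bn),\bt\rangle$ preserves convolution and
gives isomorphisms
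$\Reg(N^{\ot q},R^{\ot p})\cong\Reg(T^{\ot p}\ot N^{\ot q},k)$. By the last
display it carries the cofaces, one by one, to those of Lemma \ref{standard}.
Now restrict this isomorphism of double complexes to $q=0$ and to $p,q\ge1$.
\end{proof}

The group $\HH^*(k,T^*)$ is misprinted as $\HH^*(k,N^*)$ in [GM, Theorem 5.1].

\section{The generalized Kac sequence}

\subsection{Adjoining variables}

Let
$$\iota\colon K(D_1,\dots,D_l)\to K(D_1,\dots,D_l,D)$$
be the cochain map which regards a cochain as a function of one more variable, a
point of $D$, on which it does not depend.

\begin{Lemma}\label{key}
If there is a map of $H$-module coalgebras $s\colon D_1\ot\dots\ot D_l\to D$,
then $\iota$ induces an isomorphism in cohomology.
\end{Lemma}

\begin{proof}
Fix $W=D_1^{\ot(p_1+1)}\ot\dots\ot D_l^{\ot(p_l+1)}$. Applying $s$ to the first
variable of each block gives an equivariant map $W\to D$, which we also call
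$s$. On the row
$$0\to F(W)\xrightarrow{\ \iota\ }F(W\ot D)\xrightarrow{\ d\ }
F(W\ot D^{\ot2})\xrightarrow{\ d\ }\cdots$$
put $\sigma=0$ on $F(W)$, and otherwise
$$(\sigma\varphi)(w;z_1,\dots,z_r)=\varphi(w;s(w),z_1,\dots,z_r).$$
In $\sigma d\varphi$ the term that omits $s(w)$ is $\varphi$, and the other terms
add up to $-d\sigma\varphi$. So the row is exact.

These rows make up the mapping cone of $\iota$. In a cocycle of the cone, the
components with the least value of $p_1+\dots+p_l$ are cocycles of their rows.
They can therefore be removed by subtracting a coboundary, which otherwise
changes only components with a larger value. In a fixed total degree that value
is bounded, so the process ends at zero. Hence the cone is exact.
\end{proof}

\subsection{The exact sequence}

Let $U^T$ and $U^N$ be the groups of $T$-invariant and of $N$-invariant units of
$A$. With $\ZZ^1$ denoting Sweedler $1$-cocycles, put
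$$Q=U/(U^T+U^N),\qquad
E=\frac{\ZZ^1(T,A)\oplus\ZZ^1(N,A)}{\{(du,du)\mid u\in U\}}.$$

\begin{Theorem}\label{main}
For every abelian matched pair $(T,N)$ and every commutative module algebra $A$
over $H=N\bowtie T$, there is a long exact sequence
$$\begin{array}{l}
0\to \HH^1(H,A)\to E\to \MH^1(T,N,A)\to \HH^2(H,A)\to\cdots\\[2pt]
\cdots\to\HH^m(H,A)\to \HH^m(T,A)\oplus \HH^m(N,A)\to \MH^m(T,N,A)\to
\HH^{m+1}(H,A)\to\cdots
\end{array}$$
where $m\ge2$, and there is a short exact sequence
$$0\to Q\to E\to\HH^1(T,A)\oplus\HH^1(N,A)\to0.$$
In particular \eqref{kac} is exact whenever $Q=0$, for instance if $T$ or $N$
acts trivially on $A$. If $T$ is finite dimensional, then $(N,T^*)$ is an abelian
Singer pair, $\HH^*(T,k)\cong\HH^*(k,T^*)$ and
$\MH^*(T,N,k)\cong\HH^*(N,T^*)$.
\end{Theorem}

\begin{proof}
There are equivariant maps $H\to X$, $H\ot X\to H\to Y$ and, by Lemma
\ref{cosets}, $X\ot Y\to H$. By Lemma \ref{key} each of the maps
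\begin{equation}\label{zigzag}
K(H)\longrightarrow K(H,X)\longrightarrow K(H,X,Y)\longleftarrow K(X,Y)
\end{equation}
induces an isomorphism in cohomology. Thus $\HH^*(\Tot\bB)\cong\HH^*(H,A)$.

By \eqref{edges}, the quotient $L=\Tot\bB/\Tot\bB_0$ is the subcomplex of
$K_T(T)\oplus K_N(N)$ that has the diagonal copy of $U$ in degree zero and
everything in positive degrees. So $\HH^1(L)=E$, and
$\HH^m(L)=\HH^m(T,A)\oplus\HH^m(N,A)$ for $m\ge2$. Since $\Tot\bB_0$ begins in
degree two, the cohomology sequence of
$$0\to\Tot\bB_0\to\Tot\bB\to L\to0$$
is the asserted long exact sequence.

The kernel of the surjection $E\to\HH^1(T,A)\oplus\HH^1(N,A)$ is the group of
pairs of coboundaries, $U/U^T\oplus U/U^N$, modulo the diagonal image of $U$.
Taking the difference of the two entries identifies it with $Q$. The last
assertion is Proposition \ref{singer}.
\end{proof}

\subsection{The maps in the sequence}

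The theorem is now proved. We add a description of its maps, which in
[GM, Section 5.2] is given in low degrees and for trivial coefficients.

The map into $\MH^m(T,N,A)$ is the connecting homomorphism. If $a\in\bB^{m,0}$
and $b\in\bB^{0,m}$ are cocycles of the two edges, it sends $(a,b)$ to the class
of $(-1)^md_Na+d_Tb$. The other two maps are as follows.

\begin{Proposition}
The maps out of $\HH^m(H,A)$ are given by restriction of cocycles to $T$ and
$N$. The maps into $\HH^m(H,A)$ are induced by
$$(\Phi\varphi)(h_0,\dots,h_m)=\sum_{p=0}^m
\varphi(h_0N,\dots,h_pN;h_pT,\dots,h_mT).$$
\end{Proposition}

\begin{proof}
For $\chi\in K(H,X,Y)^m$ define the Alexander--Whitney sums
\begin{align*}
(\Psi\chi)(h_0,\dots,h_m)&=\sum_{i\le j}
 \chi(h_0,\dots,h_i;h_iN,\dots,h_jN;h_jT,\dots,h_mT),\\
(\Psi_T\chi)(t_0,\dots,t_m)&=\sum_i\chi(t_0,\dots,t_i;t_iN,\dots,t_mN;T),\\
(\Psi_N\chi)(n_0,\dots,n_m)&=\sum_i\chi(n_0,\dots,n_i;N;n_iT,\dots,n_mT).
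\end{align*}
These are cochain maps to $K(H)$, $K_T(T)$ and $K_N(N)$. Indeed, apply one of
them to the differential of $\chi$, and consider two consecutive blocks that
share the index $i$. The term omitting the last variable of the first block
cancels the term, with shared index $i-1$, omitting the first variable of the
second block. The terms that omit unshared indices make up the differential of
the image of $\chi$.

Now restrict to the two ends of \eqref{zigzag}. The map $\Psi$ is the identity on
$K(H)$ and is $\Phi$ on $K(X,Y)$. So $\Phi$ induces the isomorphism used in the
theorem. The pair $(\Psi_T,\Psi_N)$ takes values in $L$. It is restriction on
$K(H)$ and the quotient map on $K(X,Y)$, which proves the first statement.
\end{proof}

To pass to the standard complex, put $h_i=g_1\cdots g_i$ and translate the $p$-th
summand by $h_p^{-1}$. This gives
$$(\Phi f)(g_1,\dots,g_m)=\sum_p g_1\cdots g_p\,
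f(t_1,\dots,t_p;n_1,\dots,n_{m-p}).$$
Here, with respect to $H=NT$, the product $t_i\cdots t_p$ is the $T$-component of
$g_i\cdots g_p$, and $n_1\cdots n_j$ is the $N$-component of
$g_{p+1}\cdots g_{p+j}$. For trivial coefficients, $\gamma\in\bB^{1,1}$ and
$(\alpha,\beta)\in\bB^{2,1}\oplus\bB^{1,2}$, we recover the formulas of [GM]:
\begin{align*}
(\Phi\gamma)(nt,n't')&=\gamma(t;n'),\\
\Phi(\alpha,\beta)(nt,n't',n''t'')&=\alpha(t^{n'},t';n'')+\beta(t;n',t'(n'')).
\end{align*}

\section{On the terms of degree one}

The two edges of $\bB$ share the corner $\bB^{0,0}=U$, so $L$ is not their direct
sum. This is the source of the difference between Theorem \ref{main} and
\eqref{kac}.

With its natural maps, \eqref{kac} is a well defined exact sequence if and only
if $Q=0$. Indeed, the connecting map is defined on $E/Q$ only if $Q$ lies in the
image of $\HH^1(H,A)$, while $\HH^1(H,A)\to E/Q$ is injective only if this image
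meets $Q$ trivially. The following example shows that no other choice of maps
repairs the sequence.

\begin{Example}\label{ex}
Let $G=\mathbb Z/2\times\mathbb Z/2$, and let $T$ and $N$ be the group algebras
of the two factors, acting trivially on each other. Let $k\ne\mathbb F_2$, and
let $A=k^G$ with the translation action of $H=kG$. The Sweedler complex of a
group algebra is the group cochain complex with values in $U$. Here $U$ is the
group of all functions $G\to k^\times$, which is coinduced for $G$ and for both
factors. So the Sweedler cohomology of $H$, $T$ and $N$ vanishes in positive
degrees, and \eqref{kac} would force $\MH^1(T,N,A)=0$.

But Theorem \ref{main} gives $\MH^1(T,N,A)\cong E\cong Q$. The products of
invariant units are the functions $a(x)b(y)$, and these form the kernel of the
surjection
$$U\to k^\times,\qquad u\mapsto\frac{u(0,0)\,u(1,1)}{u(0,1)\,u(1,0)}.$$
Hence $\MH^1(T,N,A)\cong k^\times$, which is not trivial.
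\end{Example}

\end{document}
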